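\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\idtt#1{\ensuremath{\mathtt{#1}}}
\def\splitop{\idtt{split}}
\def\discardop{\idtt{discard}}
\def\estimateop{\idtt{estimate}}
\def\sumop{\idtt{sum}}
\def\sg{\mathrm{sg}}

\begin{document}

\title{Offline Dynamic Range Selection in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a sequence of $n$ insertions, deletions and range selection queries on a set of points in the plane, all known in advance, we ask how quickly the queries can be answered. We present a linear space Las Vegas algorithm that answers all of them in $O(n\lg n\lg\lg n)$ expected time on the word RAM. This is within an $O(\lg\lg n)$ factor of the comparison lower bound, and improves the $O(n\lg^{3/2}n)$ bound that follows from earlier work. The same algorithm computes the $r\times r$ median filter of an image in $O(\lg r\lg\lg r)$ expected time per pixel, nearly matching the $\Omega(\lg r)$ lower bound proved by Gil and Werman in 1993. We also present a deterministic algorithm for offline orthogonal range counting that takes $O(n\lg n\lg\lg n)$ time in three dimensions and $o(n\lg^{d-2}n)$ time in $d\ge4$ dimensions. This lowers the exponent in the $O(n\lg^{d-2+1/d}n)$ bound of Chan and P\u{a}tra\c{s}cu for every $d\ge3$.
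\end{abstract}

\section{Introduction}

The median of a range is one of the most basic summaries of a data set. A \emph{range selection query} on a set $S$ of points in the plane names an interval $[x_1,x_2]$ and a rank $k$. It asks for the $k$-th smallest $y$-coordinate among the points of $S$ whose $x$-coordinates lie in the interval. In a \emph{range median query}, $k$ is half the number of such points, rounded up.

This paper concerns the \emph{offline} setting, where all operations are given at once. In the \emph{dynamic problem}, the input is a sequence of $n$ insertions, deletions and queries on an initially empty set. In the \emph{rectangle problem}, the input is $n$ points that carry values, together with $n$ axis-parallel rectangles, and we want a value of prescribed rank from each rectangle. Both are relatives of \emph{offline orthogonal range counting}, which asks how many of $n$ points in $\mathbb{R}^d$ lie in each of $n$ axis-parallel boxes.

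Many uses of these queries are offline by nature. The \emph{median filter} replaces each pixel of an image by the median of the $r\times r$ window around it, and is an instance of the rectangle problem. Evaluating a multivariate empirical distribution function at its sample points is an instance of range counting~\cite{B80}.

Once the input has been sorted, none of these problems requires a further comparison. Yet the known algorithms for the two selection problems, and for counting in three dimensions, are slower than sorting by a power of $\lg n$.\footnote{Logarithms written $\lg$ are to base 2.} We reduce this factor to $O(\lg\lg n)$.

\subsection{Previous Work}

\paragraph{Online Case:}
For a static set and near-linear space, the query time for range selection is $\Theta(\lg n/\lg\lg n)$~\cite{BGJS11,JL11}. For a dynamic set, Gfeller and Sanders~\cite{GS09} obtained $O(\lg^2n)$ amortized time per operation, and Brodal et al.~\cite{BGJS11} lowered this to $O((\lg n/\lg\lg n)^2)$. He, Munro and Nicholson~\cite{HMN11} reached the same bound in linear space, and suggested that their query time is optimal. Larsen, Weinstein and Yu~\cite{LWY18} later proved that queries need $\lg^{3/2}n/(\lg\lg n)^{O(1)}$ cell probes whenever the worst-case update time is polylogarithmic.

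\paragraph{Offline Case:}
Har-Peled and Muthukrishnan~\cite{HM08} showed that $k\le n$ range median queries on an array of length $n$ need $\Omega(n\lg k)$ comparisons. Hence both selection problems need $\Omega(n\lg n)$ time when values can only be compared.

For counting, divide and conquer takes $O(n\lg^{d-1}n)$ time~\cite{B80}. Chan and P\u{a}tra\c{s}cu~\cite{CP10} improved this in 2010 to $O(n\lg^{d-2+1/d}n)$ for presorted input, and we know of no better exponent for any $d\ge3$. Their planar bound of $O(n\sqrt{\lg n})$ also gives the best bound we know for the two selection problems. A simultaneous binary search for all the answers has $O(\lg n)$ rounds, each a planar counting problem, for a total of $O(n\lg^{3/2}n)$ time.

\paragraph{Median Filters:}
Gil and Werman~\cite{GW93} gave an algorithm taking $O(\lg^2r)$ time per pixel, and a comparison lower bound of $\Omega(\lg r)$. Faster methods exist for pixel values with few bits~\cite{PH07}. For general values, applying the preceding bound to tiles of the image gives $O(\lg^{3/2}r)$. Gfeller and Sanders~\cite{GS09} asked for faster dynamic or two-dimensional range medians, since either would speed up the filter.

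\subsection{Our Results}

In Section~\ref{sec:count}, we solve offline orthogonal range counting deterministically in $O(n\lg n\lg\lg n)$ time for $d=3$, and in $O(n\lg^{d-2}n/(\lg\lg n)^{d-3})$ time for every constant $d\ge4$. The algorithm keeps many short records in each word, as Chan and P\u{a}tra\c{s}cu~\cite{CP10} do. Switching from unpacked to packed records at a single key length leads to the exponent $d-2+1/d$. We instead halve all the keys together and repack at every scale, so that each scale costs $O(n\lg n)$ in three dimensions.

In Section~\ref{sec:select}, we solve the dynamic problem and the rectangle problem in $O(n\lg n\lg\lg n)$ expected time. Selection is harder to batch than counting, since each step of a search depends on the previous one. We divide the search into $O(\lg\lg n)$ stages. A stage that works with $\mu$-bit digits makes $O(\mu+\lg n/\mu)$ adaptive steps per query, and we make each step cost $O(\min\{\mu,\lg n/\mu\})$. The product is $O(\lg n)$ for every $\mu$.

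Several ingredients of the selection algorithm are borrowed. It uses wavelet trees~\cite{GGV03}, processed in packed form as in~\cite{BGKS15,MNV16}. Brodal et al.~\cite{BGJS11} observed that a selection query needs only a short section of the bits of each count at a time. We narrow the queries by the sampling method of Floyd and Rivest~\cite{FR75}, and draw pivots by the subsample-and-add method from dynamic data streams~\cite{FIS05}.

In Section~\ref{sec:filter}, we derive the bound for median filters, and bounds for selection in higher dimensions.

The counting and selection algorithms use $O(n)$ words of space. The model is the word RAM with word size $\Omega(\lg n)$, in which a random word can be drawn in constant time. Input coordinates and values may be real numbers, which we only compare. Throughout, $L=\lceil\lg n\rceil$, and $n$ exceeds a suitable constant.

\section{Range Counting on Packed Sequences\label{sec:count}}

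A \emph{packed sequence} stores records of $O(b)$ bits, where $1\le b=O(L)$, one after another without regard to word boundaries. Every sequence in this paper has $O(n)$ records. A sequence may be divided into consecutive \emph{segments}, marked by one extra bit per position.

\subsection{Scanning and Sorting}

A \emph{scan} has $O(1)$ input sequences, $O(1)$ output sequences and a state of $O(b)$ bits. In each step it inspects its state and the first unread record of each input. In constant time it then updates the state, consumes at most one record from each input, and appends at most one record to each output. Scans can filter and interleave sequences, insert generated records, and compute running sums modulo $2^{O(b)}$.

\begin{lemma}\label{lem:scan}
A scan that runs for $N$ steps can be simulated in $O(Nb/L+\sqrt n\,L)$ time.
\end{lemma}

\begin{proof}
Fix a small constant $\varepsilon>0$. If $b>\varepsilon L$, run the scan directly. Otherwise pad the inputs with end markers, and tabulate the effect of $\lfloor\varepsilon L/b\rfloor$ steps as a function of the state and of that many records from each input. For small $\varepsilon$ the table is indexed by at most $L/2$ bits, so it is built in $O(\sqrt n\,L)$ time. An entry holds the new state, the number of records consumed from each input, and $O(L)$ bits of output. Each lookup therefore takes constant time.
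\qed\end{proof}

Our algorithms perform $\lg^{O(1)}n$ scans and sorts, in expectation. Additive terms of size $\sqrt n\lg^{O(1)}n$ thus sum to $o(n)$, and we omit them from now on.

To \emph{sort} a sequence means to sort each of its segments stably by a given key. To \emph{unsort} means to apply the inverse permutation to a sequence of records, given the original keys and segments. Let
\[
\gamma(a,b)=\min\{1,\;ab/L\}.
\]

\begin{lemma}\label{lem:sort}
Let $1\le a\le b$. A sequence of $N$ records of $O(b)$ bits, with keys of $O(a)$ bits, can be sorted or unsorted in $O(N\gamma(a,b))$ time, using $O(n)$ words.
\end{lemma}

\begin{proof}
For the bound $O(N)$, unpack the records and radix sort them by segment number and key. This takes $O(1)$ passes with radix $\Theta(\sqrt n)$, and produces the permutation explicitly, so it can also be inverted.

For the bound $O(Nab/L)$, make one pass per key bit, starting with the least significant. A pass consists of two scans. The first sends each record to one of two sequences according to its bit, and writes a marker on both at the end of each segment. The second copies from the two sequences alternately, switching at each marker.

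To unsort, first sort the keys alone, saving the sequence of bits used by each pass in its order before and after that pass. A pass preserves the relative order of all records with the same bit. We can therefore undo it by separating the records according to the bits after the pass, and interleaving them according to the bits before it.
\qed\end{proof}

\subsection{Coarse Sums}

Let $e$ be a constant. Consider a segmented sequence of $N$ items, each with $e$ keys of $a$ bits and a weight in $\{-1,0,1\}$. An item \emph{dominates} every earlier item of its segment whose $e$ keys are all strictly smaller than its own. Its \emph{dominance sum} is the total weight of the items it dominates.

Cut each segment into \emph{chunks} of $K=2^{ea}$ consecutive items, the last of which may be shorter. The \emph{coarse sum} of an item is the part of its dominance sum that comes from earlier chunks. Coarse sums are cheap because a table with an entry for every key vector is no larger than a chunk.

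\begin{lemma}\label{lem:coarse}
For $a\le t=O(L)$, all coarse sums can be computed modulo $2^t$ in $O(N\gamma(a,t))$ time.
\end{lemma}

\begin{proof}
After each chunk of length $K$, insert a \emph{table} of $K$ dummy records, one for each key vector, in lexicographic order. This takes one scan and at most doubles the length. All sums below are taken modulo $2^t$.

First, sort by key vector. In one scan, give each dummy the total weight of the earlier items that have the same segment and key vector. Then unsort.

Second, extract the tables and regard each as a segment. For $i=1,\dots,e$, sort by the keys other than the $i$-th. By stability, dummies that agree on those keys appear in increasing order of the $i$-th key. Replace the number held by each dummy with the sum of the numbers held by the earlier such dummies, and unsort. After these $e$ rounds, put the tables back. A dummy now holds the total weight of the earlier items of its segment whose keys are all smaller than its own.

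Third, sort by key vector again. Each item copies the number held by the last preceding dummy with the same segment and key vector, or zero if there is none. That dummy belongs to the table just before the item's chunk, so the number is its coarse sum. Unsort and remove the dummies.

In total we used $O(1)$ scans, sorts and unsorts, with keys of $O(a)$ bits and records of $O(t)$ bits.
\qed\end{proof}

\subsection{Answering Counting Queries\label{sec:recursion}}

Let $b$ be a power of two. An \emph{instance of scale $b$} is a segmented sequence of $N=O(n)$ items with $e$ keys of $b$ bits, in which each segment has at most $2^{eb}$ items. We want all its dominance sums exactly. Their absolute values are below $2^{eb}$, so it suffices to compute them modulo $2^{eb+1}$.

\paragraph{Halving the Keys:}
Split each key into a high half and a low half. For each $J\subseteq\{1,\dots,e\}$ we derive a new sequence, as follows. Sort by the high halves of the keys in $J$, and start a new segment wherever these change. As the new $i$-th key, take the low half if $i\in J$ and the high half otherwise.

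One item dominates another in the sequence for $J$ exactly when it does so in the original sequence and $J$ is the set of keys whose high halves agree. So each dominance sum is the total of the item's dominance sums in the $2^e$ derived sequences.

In each derived sequence, Lemma~\ref{lem:coarse} with $a=b/2$ and $t=eb+1$ gives the coarse sums. What remains are the dominance sums within chunks. Chunks have at most $2^{eb/2}$ items, so taking them as segments gives an instance of scale $b/2$. We solve it recursively, add the coarse sums, and unsort.

\paragraph{Smallest Scale:}
The recursion stops at the largest power of two $b_0$ with $2^{eb_0}\le\sqrt L$. Thus $b_0=\Theta(\lg L)$. Here we use a table indexed by $\lfloor\varepsilon L/b_0\rfloor$ consecutive items, starting at a segment boundary. An entry lists the dominance sums for all segments that end among these items. Those segments cover all but at most $\sqrt L$ of the items, so the instance is solved in $O(Nb_0/L)$ time.

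\begin{theorem}\label{thm:count}
Let $d\ge3$ be a constant. Given $n$ points in $\mathbb{R}^d$ with weights $\pm1$, and $n$ axis-parallel boxes, the total weight in each box can be computed deterministically in linear space. The time is $O(n\lg n\lg\lg n)$ if $d=3$, and $O(n\lg^{d-2}n/(\lg\lg n)^{d-3})$ if $d\ge4$.
\end{theorem}

\begin{proof}
By inclusion--exclusion, replace each box by its $2^d$ corners, which we treat as items of weight zero. Replace all coordinates by distinct ranks in $O(n\lg n)$ time, breaking ties so that membership in the boxes is preserved. List the items by their last coordinate in a single segment, and use the other $e=d-1$ coordinates as keys. This is an instance of scale $\Theta(L)$.

The recursion creates $O((L/b)^e)$ instances of scale $b$, and spends $O(n\gamma(b,b))$ time on each, apart from recursive calls. The total is
\[
O\Big(n\sum_b (L/b)^e\min\{1,b^2/L\}\Big)=O\Big(nL^{e-1}\sum_b b^{2-e}\Big),
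\]
where $b$ ranges over the powers of two from $b_0$ to $O(L)$. For $e=2$ the last sum is $O(\lg L)$. For $e\ge3$ it is $O(b_0^{2-e})$. These are the stated bounds.

We run the recursion depth first. A waiting instance of scale $b$ holds $O(nb)$ bits, so all waiting instances together occupy $O(n)$ words.
\qed\end{proof}

\section{Range Selection in Linear Space\label{sec:select}}

We first put the two selection problems into a common form. There are at most $n$ \emph{objects}, with distinct values in $[0,n)$, and at most $n$ queries. Each object owns $O(1)$ \emph{sites}, and each query owns $O(1)$ \emph{corners}. Sites and corners, together called \emph{items}, are points $(x,z)$ with a sign $\sg\in\{-1,1\}$. We write $s\prec c$ if both coordinates of $s$ are smaller than those of $c$. For every object $p$ and query $q$ we require
\begin{equation}\label{eq:contain}
\sum_{\text{sites }s\text{ of }p}\ \ \sum_{\text{corners }c\text{ of }q}\sg(s)\,\sg(c)\,[s\prec c]\ \in\ \{0,1\},
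\end{equation}
where $[\cdot]$ is 1 if the condition holds and 0 otherwise. We say that $q$ \emph{contains} $p$ if this sum is 1. Query $q$ asks for the $k_q$-th smallest value among the objects it contains.

In the dynamic problem the objects are the inserted points, their values are the ranks of their $y$-coordinates, and $z$ is time. A point has a positive site at its insertion, and a negative site at its deletion, if any. A query has a positive corner just right of $x_2$ and a negative corner just left of $x_1$. In the rectangle problem each point is its own site, and a query has four corners.

In both cases, sorting produces this form in $O(n\lg n)$ time. We may take the $x$-coordinates of the items to be distinct nonnegative integers of size $O(n)$, and likewise the $z$-coordinates. One use of Theorem~\ref{thm:count} counts the objects in every query. This lets us convert median queries to selection queries, and remove queries whose rank is out of range.

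\subsection{Packed Wavelet Forests}

Fix a \emph{digit length} $\mu$ and a \emph{precision} $t$, with $1\le\mu\le L$ and $\mu\le t=O(L)$. We write every coordinate, and every integer in $[0,n]$, with $H=O(L/\mu)$ digits of $\mu$ bits, most significant first. Let
\[
\tau=\min\{L/\mu,\;t\},
\]
so that $\tau\ge1$ and $H\gamma(\mu,t)=O(\tau)$.

Consider $N$ items, of which $N_s$ are sites and $N_c$ are corners, partitioned into an ordered list of \emph{groups}. For $0\le h\le H$, let $A_h$ list the items by group, then by the first $h$ digits of $x$, then by $z$. A \emph{run} of $A_h$ consists of all the items with a given group and given first $h$ digits.

The \emph{forest} on these items stores $A_0$ explicitly. For $1\le h\le H$ it also stores the packed sequence $X_h$ of the $h$-th digits of the $x$-coordinates, in the order $A_{h-1}$. In effect, it holds a wavelet tree for each group, level by level. It occupies $O(N+H)$ words, and a forest with one group can be built in $O(nH)$ time by radix sorting. We need four operations:

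\begin{itemize}
\item $\splitop$ takes a $\mu$-bit label for each item, and divides every group into its subgroups of equal label.
\item $\discardop$ removes a given set of items.
\item $\estimateop$ takes a $\mu$-bit label for each item. For a corner $c$, consider the sum of $\sg(s)$ over the sites $s\prec c$ in its group whose labels are smaller than that of $c$. The operation returns, for every corner, the residue modulo $2^t$ of an integer within $H2^{2\mu}$ of this sum.
\item $\sumop$ takes a \emph{tag} of $O(t)$ bits for each site, an \emph{index} from a set of size $I=2^{O(\mu)}$ for each corner, and an integer function $\omega$ computable in constant time. For every corner $c$ it returns, modulo $2^t$, the sum of $\sg(s)\,\omega(\mathrm{tag}(s),\mathrm{index}(c))$ over the sites $s\prec c$ in its group.
\end{itemize}

\begin{lemma}\label{lem:forest}
The operations $\splitop$, $\discardop$ and $\estimateop$ take $O(N\tau)$ time. If $2^\mu IN_s=O(n)$, then $\sumop$ takes $O((N_c+2^\mu IN_s)\tau)$ time. Each uses $O(n)$ words.
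\end{lemma}

\begin{proof}
Every operation is a \emph{walk}. We attach a record of $O(t)$ bits to each item, packed in the order $A_0$. In step $h$ the records are in the order $A_{h-1}$, with the runs as segments. Sorting them by $X_h$ puts them in the order $A_h$, and a scan finds the new runs. After step $H$ we unsort $H$ times to return to $A_0$, using the saved run boundaries, which take $O(NH)$ bits. The walk costs $O(N+NH\gamma(\mu,t))=O(N\tau)$.

For $\splitop$, the records are the labels. The groups occupy the same positions in every list $A_h$. In step $h$ we sort a copy of $X_h$ by label, with the groups as segments. The result is ordered by group, label, first $h-1$ digits and $z$, so it is the new $X_h$. For $\discardop$, the records mark the items to remove, and we filter a copy of $X_h$ in step $h$. In both cases we update $A_0$ directly.

For the other two operations, let $s$ and $c$ be in the same group. Then $s\prec c$ exactly when there is an $h$ such that $s$ precedes $c$ in a run of $A_{h-1}$ and has a smaller $h$-th digit. This $h$ is unique, being the first digit in which their $x$-coordinates differ. So each corner can carry a counter modulo $2^t$, and collect in step $h$ the contribution of its run.

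For $\estimateop$, apply Lemma~\ref{lem:coarse} in each step. The two keys are the $h$-th digit and the label, sites have weight $\sg(s)$, and corners have weight zero. Only the corner's own chunk is missed, and it has at most $2^{2\mu}$ items.

For $\sumop$, in step $h$ insert after each site $s$ a temporary copy for every pair $(i,g)$, where $i$ is an index and $g$ is a digit larger than the $h$-th digit of $s$. This copy has key $(i,g)$ and weight $\sg(s)\,\omega(\mathrm{tag}(s),i)$. The key of a corner is its index together with its $h$-th digit, and the original items have weight zero. Sort each run by key. The contribution to a corner is now the total weight of the preceding copies with the same run and key, which one scan computes. Unsort and remove the copies. The expanded sequence has $O(N_c+2^\mu IN_s)$ records, with keys of $O(\mu)$ bits.
\qed\end{proof}

In all our uses, the sites of an object share their group, label and tag, and the corners of a query share their group, label and index. By~(\ref{eq:contain}), adding the results for the corners of $q$, with their signs, gives the corresponding sum over the objects in its group that $q$ contains.

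\subsection{Computing Ranks}

For a set $P$ of objects, let $F^P_q(v)$ be the number of objects of $P$ that are contained in $q$ and have value below $v$. When $P$ is the set of all objects, we write $F_q(v)$.

\begin{lemma}\label{lem:rank}
Given an integer $v_q\in[0,n]$ for every query $q$, either of the following can be computed for all queries in $O(nH\tau)$ time:
\begin{enumerate}
\item[(i)] the residue modulo $2^t$ of an integer within $O(H^22^{2\mu})$ of $F_q(v_q)$;
\item[(ii)] the residue of $F^P_q(v_q)$ modulo $2^t$, provided that $2^{2\mu}|P|=O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a forest with one group on the relevant sites and all corners. For $h=1,\dots,H$, label each site by the $h$-th digit of its object's value, and each corner of $q$ by the $h$-th digit of $v_q$. For (i), apply $\estimateop$. For (ii), apply $\sumop$ with the labels as tags and indices, and $\omega(g',g)=[g'<g]$. Then $\splitop$ by the labels. An object with value below $v_q$ contributes only at the first digit where its value differs from $v_q$, and no other object contributes.
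\qed\end{proof}

When $t=O(\mu)$ we have $H\tau=O(L)$, so the time is $O(nL)$.

\subsection{Answering Narrow Queries}

Suppose that each query has been confined to an interval of values holding fewer than $2^t$ of its objects. Residues modulo $2^t$ are then enough to guide its search. A binary search on each digit would still make $\Theta(L)$ steps, which is too many when a step is expensive. On a sparse set of objects we can do better by drawing pivots from the query's own objects.

\begin{lemma}\label{lem:narrow}
Let $P$ be a set of objects and let $t=O(L)$. Suppose that each query $q$ has a rank $\kappa_q$ and an interval $[\ell_q,u_q)\subseteq[0,n)$, and that fewer than $2^t$ objects of $P$ contained in $q$ have values in this interval. For all queries, we can find the $\kappa_q$-th smallest of these values, or report that there is none,
\begin{enumerate}
\item[(i)] in $O(nL)$ expected time, if $\lg L\le\mu\le L$, $\mu\le t=O(\mu)$ and $|P|=O(n/2^{8\mu})$;
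\item[(ii)] in $O(nLt)$ time, for any $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) we take $\mu=1$. Let $G_q(v)$ count the objects of $P$ contained in $q$ whose values lie in $[\ell_q,u_q)$ and are below $v$. Compute $F^P_q(\ell_q)$ and $F^P_q(u_q)$ modulo $2^t$ by Lemma~\ref{lem:rank}(ii). For $\ell_q\le v\le u_q$ we have
\[
G_q(v)=\big(F^P_q(v)-F^P_q(\ell_q)\big)\bmod 2^t .
\]
Also $G_q(v)=0$ for $v<\ell_q$, and $G_q(v)=G_q(u_q)$ for $v>u_q$. So the residue of $F^P_q(v)$ always determines $G_q(v)$. In particular, we can set aside the queries whose rank is out of range.

\paragraph{Phases:}
We find one digit of every answer in each of $H$ phases. At the start of phase $h$, the digits found so far place the answer to $q$ in a range $[v,v+2^\mu\Delta)$, where $\Delta=2^{(H-h)\mu}$. We know $F^P_q(v)$ modulo $2^t$. We also have a forest on the sites of $P$ and the corners, grouped by the first $h-1$ digits of the value (for a site) or of the answer (for a corner).

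A \emph{probe} at $g\in[0,2^\mu]$ is a $\sumop$ in which the tag is the $h$-th digit $g'$ of the value, the index is $g$, and $\omega=[g'<g]$. It gives $F^P_q(v+g\Delta)$ modulo $2^t$, and hence $G_q(v+g\Delta)$. Each query may use its own $g$.

To \emph{test} a digit $g$, we probe at $g$ and $g+1$. The $h$-th digit of the answer is smaller than $g$ if $G_q(v+g\Delta)\ge\kappa_q$. It is larger than $g$ if $G_q(v+(g+1)\Delta)<\kappa_q$. Otherwise it equals $g$. Once all the $h$-th digits are known, a $\splitop$ prepares the forest for the next phase. The residue needed for that phase has been found by a probe.

In case (ii), testing the digit 0 completes a phase. Each of the $O(L)$ phases costs $O(nt)$, as required. The rest of the proof concerns case (i).

\paragraph{Choosing Pivots:}
Each query keeps the interval $[\alpha,\beta)$ of digits that are still possible, and stays \emph{active} until a test identifies its digit. Its \emph{candidates} are the objects of $P$ that it contains whose values lie in both $[\ell_q,u_q)$ and $[v+\alpha\Delta,v+\beta\Delta)$.

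The query first tests the $h$-th digits of $\ell_q$ and $u_q$, skipping any that is no longer possible. If it remains active, then $[v+\alpha\Delta,v+\beta\Delta)$ contains the answer but neither $\ell_q$ nor $u_q$, and so lies inside $[\ell_q,u_q)$. From then on, the candidates are exactly the objects in its group that it contains and whose $h$-th digit is in $[\alpha,\beta)$.

The phase continues in \emph{rounds}. In a round, each active query finds its number $m$ of candidates by two probes. It takes the integer $j$ with $2m\le2^j<4m$, so that $j\le t+1$. Every object of $P$ draws a fresh random number of $t+1$ bits, and is \emph{picked} for this query if that number is divisible by $2^j$. One $\sumop$ gives every active query the sum, modulo $2^t$, of the $h$-th digits of its picked candidates. Here the tag consists of the digit and the random number, and the index is $(\alpha,\beta,j)$, so $I=O(2^{3\mu})$. The query tests the result if it lies in $[\alpha,\beta)$, and tests $\alpha$ otherwise.

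Call a candidate \emph{central} if at most $3m/4$ candidates have smaller values and at most $3m/4$ have larger values. At least $m/2$ candidates are central. Call the round \emph{lucky} for the query if exactly one candidate is picked and it is central. Whatever happened earlier, this has probability at least
\[
\frac m2\cdot2^{-j}\cdot(1-m2^{-j})\ \ge\ \frac1{16}.
\]
In a lucky round the query tests the digit of that candidate. It then either finishes the phase, or keeps at most $3m/4$ candidates.

\paragraph{Running Time:}
The number of candidates of a query is positive and below $2^t$. It never increases, within a phase or between phases. Hence a query has at most $H+O(t)$ lucky rounds in all, and is active in $O(H+t)$ rounds in expectation. Within one phase it has $O(t)=O(L)$ lucky rounds. By a Chernoff bound and a union bound over the queries, a phase has $O(L)$ rounds in expectation.

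We run the rounds on a copy of the forest, from which we $\discardop$ the corners of each query once it is inactive. By Lemma~\ref{lem:forest}, a round with $n'$ active queries costs $O((n'+2^{4\mu}|P|)\tau)$. There are $O(L^2)$ rounds in expectation, and $\tau\le L\le2^\mu$. So the terms involving $|P|$ total $O(2^{7\mu}|P|)=O(n)$.

The remaining terms, together with the $O(n\tau)$ time per phase spent outside the rounds, have expected total
\[
O\big(n(H+t)\tau\big)=O\big(n\,(L/\mu+\mu)\min\{L/\mu,\mu\}\big)=O(nL).
\]
\qed\end{proof}

\subsection{Narrowing the Queries}

An interval $[\ell_q,u_q)$ is \emph{$\mu$-narrow} if it contains the answer to $q$, and contains the values of at most $2^{16\mu}$ objects of $q$. One stage of the algorithm shrinks $\mu$ by a constant factor. It estimates the rank of each answer within its interval, and then brackets the answer between two values from a random sample.

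\begin{lemma}\label{lem:stage}
Let $\lg L\le\mu\le\lceil L/16\rceil$, and suppose that every query has a $\mu$-narrow interval. There is a procedure that draws a sample of the objects and, with probability $1-O(1/n)$ over this sample, finds $\lceil7\mu/8\rceil$-narrow intervals for all queries in $O(nL)$ expected time.
\end{lemma}

\begin{proof}
Put $t=16\mu+2$, $\rho=2^{-8\mu}$ and $\delta=2^{5\mu}$. We describe the procedure for one query, although all queries are processed together. Let $y$ be its answer, and let $k=k_q-F_q(\ell_q)$ be the rank of $y$ within the interval. Thus $1\le k\le2^{16\mu}$.

Since $H=O(2^\mu)$, the error in Lemma~\ref{lem:rank}(i) is $O(2^{4\mu})$, which is at most $1/\rho$. That lemma therefore gives the residue modulo $2^t$ of an integer $\tilde k$ with $|\tilde k-k|\le1/\rho$. Fewer than $2^t$ integers are possible for $\tilde k$, so the residue determines it. Set $\kappa=\lfloor\rho\tilde k\rfloor$. Then $|\kappa-\rho k|\le2$.

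Form a sample $P$ by taking each object independently with probability $\rho$. Let $G(v)$ count the objects of $q$ whose values lie in $[\ell_q,u_q)$ and are below $v$. Let $G'(v)$ count the sampled ones among them. The mean of $G'(v)$ is at most $2^{8\mu}$, and $\delta\le2^{8\mu}$, so a Chernoff bound gives
\[
\Pr\big[\,|G'(v)-\rho G(v)|>\delta\,\big]\le2\exp\big(-\delta^2/(3\cdot2^{8\mu})\big)\le2\exp(-L^2/3).
\]
Also $\rho n=\Omega(\sqrt n)$. With probability $1-O(1/n)$, therefore, $|P|\le2\rho n$, and $|G'(v)-\rho G(v)|\le\delta$ for every query and every $v$. Assume that this happens.

Apply Lemma~\ref{lem:narrow}(i) twice to $P$, with the current intervals. Let $\ell'$ be the value of rank $\kappa-2\delta$, and let $u'$ be the value of rank $\kappa+2\delta$. If one of these ranks is out of range, keep the corresponding old endpoint. We have
\[
G'(y)\ge\rho(k-1)-\delta\ge\kappa-2\delta
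\qquad\text{and}\qquad
G'(y+1)\le\rho k+\delta<\kappa+2\delta .
\]
Hence $\ell'\le y<u'$. These inequalities also show that the first rank can only be out of range by being too small, and the second only by being too large. In every case, then,
\[
G'(\ell')\ge\kappa-2\delta-1\qquad\text{and}\qquad G'(u')\le\kappa+2\delta-1 .
\]
It follows that $G(u')-G(\ell')\le6\delta/\rho=6\cdot2^{13\mu}\le2^{14\mu}$. So $[\ell',u')$ is $\lceil7\mu/8\rceil$-narrow. Each use of Lemma~\ref{lem:rank} or Lemma~\ref{lem:narrow} takes $O(nL)$ expected time.
\qed\end{proof}

Repeating this stage until the intervals have polylogarithmic size gives our main result.

\begin{theorem}\label{thm:select}
Any offline sequence of $n$ insertions, deletions and range selection queries on points in the plane can be processed by a Las Vegas algorithm in $O(n\lg n\lg\lg n)$ expected time and linear space. The same bounds hold for $n$ selection queries over axis-parallel rectangles, on $n$ points that carry values.
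\end{theorem}

\begin{proof}
The interval $[0,n)$ is $\lceil L/16\rceil$-narrow for every query. Apply Lemma~\ref{lem:stage} until the parameter falls to some $\mu'<\lg L$. This takes $O(\lg L)$ stages.

Now put $t=16\mu'+1=O(\lg L)$ and use digits of length one. Lemma~\ref{lem:rank}(ii) then applies to the set of all objects, and gives $F_q(\ell_q)$ modulo $2^t$ in $O(nLt)$ time. This determines the rank $k_q-F_q(\ell_q)$, which lies in $[1,2^{16\mu'}]$. Lemma~\ref{lem:narrow}(ii) finds all the answers in $O(nLt)$ further time.

With probability $1-o(1)$, every sample has the properties assumed in the proof of Lemma~\ref{lem:stage}. Conditioned on this, the answers are correct and the expected time is $O(nL\lg L)$. Only $O(1)$ forests exist at any moment, so the space is $O(n)$ words.

Finally, we check each answer $y$ by verifying that $F_q(y)=k_q-1$ and $F_q(y+1)=k_q$. This is a three-dimensional counting problem on the signed sites, with the value as third coordinate. Theorem~\ref{thm:count} solves it in $O(nL\lg L)$ time. We abandon an attempt and start again if it fails this check, meets an inconsistency, or exceeds a sufficiently large constant times its time or space bound. By Markov's inequality, each attempt succeeds with probability at least $1/2$.
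\qed\end{proof}

\section{Median Filters and Higher Dimensions\label{sec:filter}}

Theorem~\ref{thm:select} applies to the median filter one tile at a time, so the cost per pixel depends only on the size of the window.

\begin{theorem}\label{thm:filter}
Let $r\ge4$. For an image of size at least $r\times r$, with pixel values from any ordered set, the $r\times r$ median filter can be computed in $O(\lg r\lg\lg r)$ expected time per pixel. The same holds for any other order statistic.
\end{theorem}

\begin{proof}
Cover the image by $r\times r$ tiles. Their number is $O(1/r^2)$ times the number of pixels. The windows of the pixels in one tile involve at most $4r^2$ pixels in all. Each tile is thus an instance of the rectangle problem with $n=O(r^2)$.
\qed\end{proof}

For selection in boxes of three or more dimensions, a plain binary search on top of Section~\ref{sec:count} already removes the fractional exponent.

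\begin{corollary}
Given $n$ points in $\mathbb{R}^d$ that carry values, $n$ selection queries over axis-parallel boxes can be answered deterministically in $O(n\lg^2n\lg\lg n)$ time if $d=3$, and in $O(n\lg^{d-1}n/(\lg\lg n)^{d-3})$ time for any constant $d\ge4$.
\end{corollary}

\begin{proof}
Replace the values by their ranks, and find one bit of every answer in each of $L$ rounds. In round $h$, put points and box corners in the same segment when the first $h-1$ bits of their values or answers agree. Give weight 1 to the points whose $h$-th bit is 0, and weight zero to all other items. The recursion of Section~\ref{sec:recursion} accepts any division into segments, so it counts these points in every box within the time of Theorem~\ref{thm:count}. If the count is at least the query's current rank, the next bit is 0. Otherwise it is 1, and we subtract the count from the rank.
\qed\end{proof}

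\section{Concluding Remarks}

For inputs that can only be compared, Theorems~\ref{thm:select} and~\ref{thm:filter} are optimal up to a doubly logarithmic factor. We have not removed that factor. It arises because both the counting and the selection algorithm pass through $\Theta(\lg\lg n)$ scales, at a cost of up to $O(n\lg n)$ each. We also do not know whether selection can be done deterministically within the same bound.

Our results do not bear on the online bounds of He, Munro and Nicholson~\cite{HMN11}, since the savings come from letting many queries share each word operation. They do show that knowing the operations in advance brings the average cost of dynamic range selection down to $O(\lg n\lg\lg n)$. This is well below the query time that Larsen, Weinstein and Yu~\cite{LWY18} proved necessary for online structures with polylogarithmic worst-case update time.

\end{document}
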